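\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cond}{\operatorname{cond}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\fsum}{\sideset{}{^\flat}\sum}
\newcommand{\psum}{\sideset{}{^*}\sum}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
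\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}

\title[A short proof of the exponent of distribution $5/8$]
{A short proof of the exponent of distribution $5/8$ for primes and smooth numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pascadi's theorems that primes (with triply-well-factorable weights) and smooth numbers have exponent of distribution $5/8-\eps$, and that primes have exponent $3/5-\eps$ with the upper-bound linear sieve weights. We treat the dispersion sums as counts of integer matrices, and estimate them with the pre-trace formula and the divisor bound. Neither the Kuznetsov formula nor any large sieve inequality for Fourier coefficients of automorphic forms is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a nonzero integer $a$, and let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. For $q$ coprime to $a$ and bounded by a power of $\log x$, the Siegel--Walfisz theorem shows that this count is asymptotic to $\pi(x)/\varphi(q)$. The Bombieri--Vinogradov theorem extends this, on average, to $q\le x^{1/2-\eps}$. Fouvry--Iwaniec \cite{FI} and Bombieri--Friedlander--Iwaniec \cite{BFI} reached larger moduli by averaging with weights that factor well, and the latter obtained the exponent of distribution $\frac47-\eps$. Maynard \cite{May} then introduced the following class of weights.

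\begin{definition}[Triply-well-factorable weights]
We call $(\lambda_q)$ \emph{triply-well-factorable} of level $Q$ if, whenever $Q=Q_1Q_2Q_3$ with all $Q_i\ge1$, it is a Dirichlet convolution of three $1$-bounded sequences supported in $[1,Q_1]$, $[1,Q_2]$ and $[1,Q_3]$.
\end{definition}

Maynard obtained the exponent $\frac35-\eps$ for these weights, and $\frac7{12}-\eps$ for Iwaniec's upper-bound linear sieve weights \cite{IwSieve}. Lichtman \cite{Lic} raised the first exponent to $\frac{66}{107}-\eps$, and to $\frac58-\eps$ under Selberg's eigenvalue conjecture. Pascadi \cite{Pas} removed this hypothesis and improved the second exponent as well.

\begin{theorem}[Primes in APs, Pascadi \cite{Pas}]\label{thm:primes}
Let $a\in\Z\setminus\{0\}$, $A,\eps>0$ and $x\ge2$. Suppose that one of the following holds:
\begin{itemize}
\item[$(i)$.] $(\lambda_q)$ is triply-well-factorable of level $Q\le x^{5/8-\eps}$;
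\item[$(ii)$.] $(\lambda_q)$ are the upper-bound well-factorable linear sieve weights of level $Q\le x^{3/5-\eps}$ (see Definition~\ref{def:sieve}).
\end{itemize}
Then
\begin{equation}\label{eq:primes}
\sum_{\substack{q\le Q\\(q,a)=1}}\lambda_q\Big(\pi(x;q,a)-\frac{\pi(x)}{\varphi(q)}\Big)\ll_{\eps,A,a}\frac{x}{(\log x)^A}.
\end{equation}
\end{theorem}

The history for smooth numbers is parallel. Let $S(x,y)$ be the set of positive integers up to $x$ with no prime factor above $y$, and let $\Psi(x,y)$ be its size. Let $\Psi_q(x,y)$ and $\Psi(x,y;a,q)$ count its elements that are coprime to $q$, respectively congruent to $a$ modulo $q$. The exponent $\frac35-\eps$ is due to Fouvry--Tenenbaum \cite{FT} and Drappeau \cite{Dra}. Pascadi improved it to $\frac{66}{107}-\eps$ in \cite{PasSmooth}, and then to $\frac58-\eps$.

\begin{theorem}[Smooth numbers in APs, Pascadi \cite{Pas}]\label{thm:smooth}
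Given $a\in\Z\setminus\{0\}$ and $A,\eps>0$, there is $C>0$ such that for $x\ge2$, $(\log x)^C\le y\le x^{1/C}$ and $Q\le x^{5/8-\eps}$,
\[
\sum_{\substack{q\le Q\\(q,a)=1}}\Big|\Psi(x,y;a,q)-\frac{\Psi_q(x,y)}{\varphi(q)}\Big|\ll_{\eps,A,a}\frac{\Psi(x,y)}{(\log x)^A}.
\]
\end{theorem}

The only earlier proof that we know of is the one in \cite{Pas}. It takes over the reductions to exponential sums from \cite{May,Dra} and applies the Kuznetsov formula. It then needs the large sieve inequalities of Deshouillers--Iwaniec \cite{DI}, and two more for the exceptional spectrum, due to Pascadi \cite{PasLS} and Watt \cite{Watt}.

Our aim is to prove both theorems without any of these. In their place we use one variance bound for sums over integer matrices (Proposition~\ref{prop:variance}), which we prove from the pre-trace formula and the Kim--Sarnak spectral gap. The dispersion arguments become short enough to be given in full. Our other inputs are the multiplicative large sieve, the Siegel--Walfisz theorem, Heath-Brown's identity, Weil's bound (only in the classical Lemma~\ref{lem:hyperbola}) and, for Theorem~\ref{thm:smooth}, Harper's estimate for characters of small conductor. All of these also underlie \cite{Pas}.

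The closest work in method is that of Grimmelt--Merikoski \cite{GM,GMquad}. They replaced sums of Kloosterman sums by automorphic kernels, and absorbed averages over the level by the divisor bound. Our Lemma~\ref{lem:kernel} is a version of \cite[Theorem 1.1]{GM} for one radial kernel, where the proof is much shorter. They also predicted that their approach would remove the dependence on Selberg's conjecture for primes in progressions. A related use of the divisor bound appears in \cite{PasFrac}.

\section{Overview}

This section is informal: we take $a=1$ and suppress small powers of $x$.

\subsection{Reduction to a determinant equation}
For primes, one must count solutions of $mn\equiv1\pmod{q_1q_2q_3}$ with arbitrary weights on all five variables. Cauchy--Schwarz in $m$ and $q_1$ leads to pairs of equations
\[
mn-1=q_1q_3u,\qquad mn'-1=q_1q_2'q_3'v,\qquad\text{with } q_2\mid u.
\]
Eliminating $m$ gives
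\[
\det\begin{pmatrix}u&v\\c&d\end{pmatrix}=\frac{n-n'}{q_1},\qquad c:=nq_2'q_3',\quad d:=n'q_3.
\]
As $m$ moves along its progression, $u$ runs through $u+jc$, for $j$ up to some $J$. The variable $\ell=q_2\sim L$ appears only in a divisor sum $W(u)=\sum_{\ell\mid u}\omega_\ell$. So it is enough to know that $W(u+jc)$ has its expected average over $j$ for most matrices. Smooth numbers lead to the same question. Our two applications of Cauchy--Schwarz correspond to those in \cite{BFI,May,PasSmooth}, but we never pass to exponential sums.

\subsection{The exceptional spectrum}
The variance of these averages is a hyperbolic lattice point count, for groups $\Gamma_0(q)$ with $q\approx L^2$ and discs of area about $x$. In the critical case $L\approx Q^2/x$, both $J$ and the determinant are tiny, and any power saving will do. As in the density theorems of Huxley \cite{Hux} and Sarnak--Xue \cite{SX}, the exceptional spectrum can be bounded by positivity, using an elementary count in discs of area $q^2$. Any spectral gap then gives a power saving once $x>q^2$. This inequality says that $Q<x^{5/8}$.

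\subsection{Large determinants}
For primes, the determinant may have a large size $F$, and then we must save a factor of $F$. This is where \cite{Pas} needs Watt's inequality. We instead put the sum over $j$ in one variable of the automorphic kernel, and the sum over determinants in the other. If all nonzero eigenvalues are at least $\frac14-\theta^2$, this saves $(F^2Jx/L^4)^{1/2-\theta}$. In our ranges $J>F$ and $Jx>FL^4$, so $\theta\le\frac16$ suffices.

\subsection{Structure of paper}
Section~\ref{sec:prelim} contains all of the spectral theory, and ends with Proposition~\ref{prop:key}. From that proposition we deduce the two parts of Theorem~\ref{thm:primes} in Sections~\ref{sec:primes} and~\ref{sec:sieve}, and Theorem~\ref{thm:smooth} in Section~\ref{sec:smooth}.

\section{Preliminaries and the spectral estimate}\label{sec:prelim}

\subsection{Notation}
Throughout, $x$ is large, $\mL:=\log x$, and $\eps$ is small. Implied constants may depend on $a$ and on fixed parameters such as $\eps,\delta,\eta,A,B$, but those in exponents written $O(\eta)$ are absolute. We write $n\sim N$ for $N\le n<2N$. A quantity is \emph{negligible} if it is $O_B(x^{-B})$ for every $B$. We use the divisor bound $\tau(n)\ll n^{o(1)}$ freely, as well as the large sieve for primitive characters \cite[Theorem 7.13]{IK},
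\begin{equation}\label{eq:ls}
\sum_{k\le K}\ \psum_{\chi\bmod k}\Big|\sum_{n\le N}a_n\chi(n)\Big|^2\le(K^2+N)\sum_{n\le N}|a_n|^2.
\end{equation}

Let $\E P$ be the mean of a periodic function $P$ on $\Z$. For $\Phi\in C_c^\infty(\R)$, we denote a sum minus its expected value by
\[
\fsum_m\Phi(m)P(m):=\sum_{m\in\Z}\Phi(m)P(m)-\E P\int_\R\Phi.
\]
This is linear in $P$. An affine bijection between two periodic sets of integers is a valid change of variables in such sums, since its Jacobian is the ratio of their densities. If $P$ is the indicator function of a residue class modulo $k$, then $\sum^\flat_m\Phi(m/M)P(m)$ is $O_\Phi(1)$, and by Poisson summation it is negligible when $M\gg x^\delta k$. We fix a nonnegative $\psi\in C_c^\infty(\R)$ equal to $1$ on $[0,2]$.

\subsection{An automorphic kernel}
Let $\rho(z,w):=1+|z-w|^2/(2\,\mathrm{Im}\,z\,\mathrm{Im}\,w)$, the hyperbolic cosine of the distance on the upper half-plane $\HH$. For $g=\mat uvcd$ with $\det g>0$, and $J,R>0$, one computes
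\begin{equation}\label{eq:rho}
\rho\big(iJ,g(i/R)\big)=\frac{JR}{2\det g}\Big(\frac{u^2}{J^2R^2}+\frac{v^2}{J^2}+\frac{c^2}{R^2}+d^2\Big).
\end{equation}
Given a level $q$ and finitely supported real measures $\mu,\mu_1,\mu_2$ on $\HH$, put
\begin{align*}
\Theta_X(\mu_1,\mu_2)&:=\sum_{z,w}\mu_1(z)\mu_2(w)\sum_{\gamma\in\Gamma_0(q)}e^{-\rho(z,\gamma w)/X},\\
\mN_\mu(Y)&:=\sum_{z,w}|\mu(z)\mu(w)|\ \#\{\gamma\in\Gamma_0(q):\rho(z,\gamma w)\le Y\},\\
\mK_\mu(Y)&:=\mN_\mu(2)+\frac1Y\int_0^\infty\mN_\mu(sY^2)e^{-s}\,ds.
\end{align*}
The last integral equals $\Theta_{Y^2}(|\mu|,|\mu|)$.

\begin{lemma}[Kernel bound]\label{lem:kernel}
For $1\le X,Y_1,Y_2\ll x^{O(1)}$,
\[
\Theta_X(\mu_1,\mu_2)\ll\mL^2\bigg(\frac Xq|\mu_1(\HH)\mu_2(\HH)|+X^{1/2}\Big(1+\frac{X}{Y_1Y_2}\Big)^{1/6}\sqrt{\mK_{\mu_1}(Y_1)\mK_{\mu_2}(Y_2)}\bigg).
\]
\end{lemma}

\begin{proof}
The pre-trace formula \cite[Theorem 7.4]{IwSpec} states that
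\begin{equation}\label{eq:pretrace}
\Theta_X(\mu_1,\mu_2)=2\int h_X(t_\phi)\,\mu_1(\phi)\overline{\mu_2(\phi)}\,d\phi,\qquad\mu(\phi):=\sum_z\mu(z)\phi(z).
\end{equation}
Here $\int d\phi$ runs over the discrete and continuous spectrum of $\Gamma_0(q)\backslash\HH$, the eigenvalue of $\phi$ is $\frac14+t_\phi^2$, and $h_X$ is the Selberg transform. The constant function has $t_\phi=i/2$ and $|\phi|^2\ll1/q$. By Kim--Sarnak \cite[Appendix 2]{Kim}, every other $\phi$ is either \emph{regular}, with $t_\phi\in\R$, or \emph{exceptional}, with $t_\phi=i\theta_\phi$ and $0<\theta_\phi\le\frac7{64}<\frac16$.

Evaluating a Gaussian integral in $\mathrm{Re}\,z$ and writing $\mathrm{Im}\,z=e^r$, we find
\[
h_X(t)=\int_\HH e^{-\rho(i,z)/X}(\mathrm{Im}\,z)^{1/2+it}\,d\mathrm{vol}(z)=\sqrt{2\pi X}\int_\R e^{-(\cosh r)/X+itr}\,dr.
\]
For $t\in\R$ and $0\le\theta\le\frac12$, it follows that
\begin{equation}\label{eq:h}
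h_X(t)\ll X^{1/2}e^{-|t|}\log2X,\qquad X^{1/2+\theta}\ll h_X(i\theta)\ll X^{1/2+\theta}\log 2X,
\end{equation}
where for the first bound we shift the contour to $\mathrm{Im}\,r=\pm1$.

For $T\ge1$, let $k(\cdot,w)$ be the indicator function of the disc of radius $1/(10T)$ about $w$, divided by its area. Its Selberg transform is the mean of $(\mathrm{Im}\,z)^{1/2+it}$ over such a disc about $i$, which has modulus at least $\frac12$ for $t\in[-T,T]$. Bessel's inequality and unfolding give
\[
\int_{t_\phi\in[-T,T]}|\mu(\phi)|^2d\phi\ll\Big\|\sum_w\mu(w)\sum_{\gamma\in\Gamma_0(q)}k(\cdot,\gamma w)\Big\|_{L^2(\Gamma_0(q)\backslash\HH)}^2\ll T^2\mN_\mu(2).
\]
Therefore
\begin{equation}\label{eq:reg}
\int_{\text{regular}}e^{-|t_\phi|}|\mu(\phi)|^2d\phi\ll\mN_\mu(2).
\end{equation}
Next, apply \eqref{eq:pretrace} to $\Theta_{Y^2}(\mu,\mu)$. The constant and exceptional terms are nonnegative, so \eqref{eq:h} and \eqref{eq:reg} yield
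\begin{equation}\label{eq:exc}
\sum_{\text{exceptional}}Y^{2\theta_\phi}|\mu(\phi)|^2\ll\mK_\mu(Y)\log2Y\qquad(Y\ge1).
\end{equation}
Finally, insert \eqref{eq:h} and $X^{\theta_\phi}\le(1+X/(Y_1Y_2))^{1/6}(Y_1Y_2)^{\theta_\phi}$ into \eqref{eq:pretrace}. The lemma follows from Cauchy--Schwarz, \eqref{eq:reg} and \eqref{eq:exc}.
\end{proof}

\subsection{Sums over integer matrices}

\begin{lemma}[Counting matrices]\label{lem:count}
Let $H,R,Y\ge1$. The number of integer matrices $g=\mat uvcd$ with $1\le\det g\le H^2$ and $\rho(i/R,g(i/R))\le Y$ is
\[
\ll(HY)^{o(1)}H^2\big(H^2Y+HR\sqrt Y\big).
\]
The number of those with $c=0$ is $\ll H^{2+o(1)}(1+H\sqrt Y/R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, each of $u,d,Rv,c/R$ is $O(H\sqrt Y)$. Fix the determinant. If $vc\ne0$, choose $u,d$ and apply the divisor bound to $vc=ud-\det g$. If $vc=0$, apply the divisor bound to $ud=\det g$ and choose the remaining entry.
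\end{proof}

\begin{proposition}[Variance of divisor sums]\label{prop:variance}
Let $1\le F,J,L,D\ll x^{O(1)}$ with $F,J\le L$ and $J\in\Z$. For a $1$-bounded sequence $(\omega_\ell)_{\ell\le L}$, put
\[
W(u):=\sum_{\ell\mid u}\omega_\ell,\qquad\Delta(u,c):=\frac1J\sum_{j=1}^JW(u+jc)-\E_jW(u+jc).
\]
Then, with $Z:=L^3/(FJ^2D^2)$,
\[
\sum_{\substack{|u|\le JLD,\ |v|\le JD\\|c|\le LD,\ |d|\le D\\0<|ud-vc|\le F}}|\Delta(u,c)|^2\ll x^{o(1)}FJLD^2\Big(\frac1J+Z^{1/3}+Z^{1/2}\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: passing to the kernel.} Changing the sign of $(v,d)$, we may assume that the determinant is positive. Fix $e=(u,c)$ and divide $u,c$ by $e$. This replaces each $\ell$ by $\ell/(\ell,e)$, so $W$ keeps its shape, with new coefficients $\omega_\ell\ll\tau(e)$. Restrict the new determinant to a dyadic range $f\sim G$, and call the resulting sum $V$. With $R:=L/e$, we have $1\le G\le F/e\le R\le L$.

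The new matrix $g$ has a primitive first column. So it is uniquely of the form $\gamma\alpha$, with $\gamma\in\SL_2(\Z)$ and $\alpha=\mat1b0f$, $0\le b<f$, and $\gamma$ has the same first column as $g$. By \eqref{eq:rho}, $\rho(iJ,g(i/R))\le2X$ for $X:=JRD^2/G$. Hence
\[
V\ll\sum_\alpha\ \sum_{\gamma=\mat u*c*\in\SL_2(\Z)}e^{-\rho(iJ,\gamma\alpha(i/R))/X}|\Delta(u,c)|^2.
\]
Since $(u,c)=1$, only $\ell$ coprime to $c$ can divide $u+jc$. Writing $\bar c$ for the inverse modulo $\ell$, we get
\[
\Delta(u,c)=\sum_{(\ell,c)=1}\omega_\ell\,\xi_\ell(u\bar c),\qquad\xi_\ell(t):=\frac1J\sum_{j=1}^J\one_{\ell\mid t+j}-\frac1\ell.
\]
Expand the square into a sum over $\ell,\ell'$, and let $q:=[\ell,\ell']$. The matrices $\gamma$ with $(c,q)=1$ and $u\bar c\equiv t\pmod q$ form the coset $\sigma_t\Gamma_0(q)$, where $\sigma_t:=\mat t{-1}10$. Thus
\begin{equation}\label{eq:V}
V\ll x^{o(1)}\sum_{\ell,\ell'\le L}|\Theta_X(\mu_1,\mu_2)|,\qquad
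\mu_1:=\sum_{t=0}^{q-1}\xi_\ell(t)\xi_{\ell'}(t)\,\delta_{\sigma_t^{-1}(iJ)},\qquad
\mu_2:=\sum_\alpha\delta_{\alpha(i/R)},
\end{equation}
where $\Theta_X$ has level $q$ and $\delta_z$ is a point mass.

Clearly $\mu_2(\HH)\ll G^2$. Let $k=(\ell,\ell')$. Summing $\xi_\ell$ or $\xi_{\ell'}$ over the residues above a given class modulo $k$ gives $\xi_k$. So by the Chinese remainder theorem,
\begin{equation}\label{eq:mass}
0\le\mu_1(\HH)=\sum_{t\bmod k}\xi_k(t)^2\le\frac2J,
\end{equation}
because $|\xi_k|\le1/J$ and $\sum_t|\xi_k(t)|\le2$. Put $Y_1:=L^2/J$ and $Y_2:=L^2/G^2$. We claim that for $Y\ge1$,
\begin{equation}\label{eq:counts}
\sum_{\ell,\ell'}\mN_{\mu_1}(Y)\ll(xY)^{o(1)}\big(Y+Y_1\sqrt Y\big),\qquad
\sum_{\ell,\ell'}\mN_{\mu_2}(Y)\ll(xY)^{o(1)}G^4\big(Y+Y_2\sqrt Y\big).
\end{equation}

\emph{Step 2: the first count.} The set $\sigma_{t'}\Gamma_0(q)\sigma_t^{-1}$ consists of the $\gamma\in\SL_2(\Z)$ that send $(t:1)$ to $(t':1)$ on the projective line modulo $q$. A residue modulo $q$ is determined by its reductions modulo $\ell$ and $\ell'$, so
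\[
\sum_{\ell,\ell'}\mN_{\mu_1}(Y)\le\sum_{\substack{\gamma\in\SL_2(\Z)\\\rho(iJ,\gamma(iJ))\le Y}}\Big(\sum_{\ell\le L}r_\ell(\gamma)\Big)^2,\qquad
r_\ell(\gamma):=\sum_{\substack{t,t'\bmod\ell\\\gamma(t:1)=(t':1)}}|\xi_\ell(t)\xi_\ell(t')|.
\]
In $r_\ell(\gamma)$, each of $t,t'$ determines the other. Also, $\gamma$ sends $(-j:1)$ to $(-j':1)$ modulo $\ell$ exactly when $\ell$ divides the upper-right entry $b_{j,j'}$ of $\mat1{j'}01\gamma\mat1{-j}01$. Inserting the definition of $\xi_\ell$, we obtain
\[
r_\ell(\gamma)\le\frac3\ell+\frac1{J^2}\sum_{j,j'=1}^J\one_{\ell\mid b_{j,j'}},\qquad\text{so}\qquad
\sum_{\ell\le L}r_\ell(\gamma)\ll(xY)^{o(1)}+\frac{L\,\nu(\gamma)}{J^2},
\]
where $\nu(\gamma)\le J$ counts the pairs with $b_{j,j'}=0$, that is, with $\gamma(-j)=-j'$.

The points $iJ$ and $i/J$ are $\SL_2(\Z)$-equivalent, so by Lemma~\ref{lem:count} there are $\ll Y^{o(1)}(Y+J\sqrt Y)$ matrices $\gamma$ in the sum. If $b_{j,j'}=0$, then $\mat1{j'}01\gamma\mat1{-j}01=\pm\mat10c1$, where $\pm c$ is the lower-left entry of $\gamma$, and $c\ll\sqrt Y$ by \eqref{eq:rho}. Hence $\sum_\gamma\nu(\gamma)^2\le J\sum_\gamma\nu(\gamma)\ll J^3\sqrt Y$. The total is $\ll(xY)^{o(1)}(Y+J\sqrt Y+L^2\sqrt Y/J)$. As $J\le Y_1$, this proves the first bound in \eqref{eq:counts}.

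\emph{Step 3: the second count.} Here we count triples $(\alpha,\alpha',\gamma)$ with $\gamma\in\SL_2(\Z)$ and $\rho(\alpha'(i/R),\gamma\alpha(i/R))\le Y$. Each is weighted by the number of pairs $\ell,\ell'$ dividing the lower-left entry $c$ of $\gamma$. This weight is $(xY)^{o(1)}$ if $c\ne0$, and at most $L^2$ if $c=0$.

The integer matrix $g:=\adj(\alpha')\gamma\alpha$ has lower-left entry $c$ and determinant $ff'\le4G^2$, and it satisfies $\rho(i/R,g(i/R))\le Y$. If its entries have greatest common divisor $k$, then it arises from at most $k\,\tau(\det g)$ triples. Indeed, $f$ divides $\det g$. Since $g\alpha^{-1}$ is integral, the columns of $g$ satisfy $g_2\equiv bg_1\pmod f$. If this is solvable, the number of solutions $b$ is the greatest common divisor of $f$ and the entries of $g_1$, which then divides $g_2$ and hence $k$. Finally, $\adj(g\alpha^{-1})=\gamma^{-1}\alpha'$ determines $\gamma$ and $\alpha'$.

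Applying Lemma~\ref{lem:count} to $g/k$, with $H=2G/k$, gives
\[
\sum_{\ell,\ell'}\mN_{\mu_2}(Y)\ll(xY)^{o(1)}\sum_{k\le2G}\frac{G^2}{k}\bigg(G^2Y+GR\sqrt Y+L^2\Big(1+\frac{G\sqrt Y}R\Big)\bigg).
\]
As $G\le R\le L$, this proves the second bound in \eqref{eq:counts}.

\emph{Step 4: conclusion.} By \eqref{eq:counts}, we have $\sum_{\ell,\ell'}\mK_{\mu_1}(Y_1)\ll x^{o(1)}Y_1$ and $\sum_{\ell,\ell'}\mK_{\mu_2}(Y_2)\ll x^{o(1)}G^4Y_2$. Apply Lemma~\ref{lem:kernel} in \eqref{eq:V}. Using \eqref{eq:mass}, the bound $\sum_{\ell,\ell'}[\ell,\ell']^{-1}\ll\mL^3$, and Cauchy--Schwarz in $\ell,\ell'$, we get
\[
V\ll x^{o(1)}G^2X\bigg(\frac1J+\Big(\frac{Y_1Y_2}X\Big)^{1/3}+\Big(\frac{Y_1Y_2}X\Big)^{1/2}\bigg).
\]
With $s:=G/(eF)\le e^{-2}$, we have $G^2X=sFJLD^2$ and $Y_1Y_2/X=Z/s$. So $V$ is at most $1/e$ times the claimed bound, and it remains to sum over $e\le F$ and dyadic $G$.
\end{proof}

We now put this in the form needed for the dispersion method. Call a smooth function $\Phi(s,t)$ on $\R\times[1,2]$ \emph{admissible} if it is supported in $s\ll1$, and $\partial_s^k\Phi,\ \partial_s^k\partial_t\Phi\ll_k1$ for all $k\ge0$.

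\begin{proposition}[Equidistribution for most matrices]\label{prop:key}
Let $1\ll F,J,L,D\ll x^{O(1)}$ satisfy
\begin{equation}\label{eq:key-ranges}
F\ll x^{-\eps}J,\qquad F^2L^3\ll x^{-\eps}J^2D^2.
\end{equation}
Let $\mG$ be a set of at most $x^{o(1)}LD^2$ integer matrices $g=\mat uvcd$ with $0\le u<c\ll LD$, $d\ll D$ and $0<|\det g|\ll F$. Then for $1$-bounded $(\omega_\ell)_{\ell\sim L}$ and uniformly admissible $\Phi_g$,
\[
\sum_{g\in\mG}\bigg|\sum_{\ell\sim L}\omega_\ell\fsum_j\Phi_g\Big(\frac jJ,\frac\ell L\Big)\one_{\ell\mid u+jc}\bigg|\ll x^{-\eps/8}JLD^2.
\]
\end{proposition}

\begin{proof}
Write $\Phi_g(s,\ell/L)=\Phi_g(s,2)-\int_1^2\one_{\ell\le tL}\,\partial_t\Phi_g(s,t)\,dt$ and absorb $\one_{\ell\le tL}$ into $\omega_\ell$. This reduces us to weights that depend only on $s$. Let $\delta:=\eps/100$. If $J\ge x^\delta L$, every inner sum is negligible. So assume that $J_0:=\lfloor x^{-\delta}J\rfloor\le L$.

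Let $P(j):=W(u+jc)-\E_jW(u+jc)$. The term indexed by $g$ is $|\sum_j\Phi_g(j/J)P(j)|$, up to a negligible error. Let $\mathsf T$ be the operator that averages over shifts by $1,\dots,J_0$. Then $\mathsf TP(j)=\Delta(u+jc,c)$, where $\Delta$ is formed with $J_0$. We use the identity
\[
P=(1-\mathsf T)^kP+\sum_{0\le i<k}(1-\mathsf T)^i\,\mathsf TP
\]
and move the powers of $1-\mathsf T$ onto $\Phi_g(j/J)$. Each of them gains a factor $O(x^{-\delta})$ and widens the support by at most $J_0$. Taking $k$ to be a large constant, we bound the whole sum by
\[
\ll1+\sum_{g\in\mG}\sum_{j\ll J}|\Delta(u+jc,c)|.
\]
The matrices $\mat{u+jc}{v+jd}cd$ are distinct because $0\le u<c$, and $v\ll D+F\ll JD$. So they all occur in Proposition~\ref{prop:variance} with parameters $(F_0,J_0,2L,D_0)$, for some $F_0\asymp F$ and $D_0\asymp x^\delta D$. By \eqref{eq:key-ranges}, we have $F_0\le J_0$ and $Z\ll x^{-\eps}F^{-3}$. Thus
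\[
\sum_{g\in\mG}\sum_{j\ll J}|\Delta(u+jc,c)|^2\ll x^{\delta+o(1)}JLD^2\Big(\frac F{J_0}+FZ^{1/3}\Big)\ll x^{\delta-\eps/3+o(1)}JLD^2.
\]
There are at most $x^{o(1)}JLD^2$ pairs $(g,j)$, so Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Primes with triply-well-factorable weights}\label{sec:primes}

We say that $(\alpha_n)_{n\sim N}$ is a \emph{Siegel--Walfisz sequence} if
\[
\sum_{(n,e)=1}\alpha_n\chi(n)\ll_B\tau(e)^{O(1)}N(\log N)^{-B}
\]
for all $B>0$, all $e\ge1$ and all nonprincipal $\chi$ of modulus at most $(\log N)^B$, with an exponent $O(1)$ independent of $B$. The functions $1$, $\log$ and $\mu$ have this property on any subinterval of $[N,2N)$, the last by the Siegel--Walfisz theorem. The next estimate has the same ranges as \cite[Proposition 4.4]{Pas}.

\begin{proposition}[Convolution estimate]\label{prop:conv}
Let $M,N,Q_1,Q_2,Q_3\ge1$ satisfy $MN=x$ and
\begin{equation}\label{eq:system}
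Q_1\le x^{-\delta}N,\qquad N^2Q_2Q_3^2\le x^{1-\delta},\qquad N^2Q_2^5Q_3^2\le x^{2-\delta}
\end{equation}
for a fixed $\delta>0$. Let $\lambda=\lambda^{(1)}*\lambda^{(2)}*\lambda^{(3)}$, with $\lambda^{(i)}$ $1$-bounded and supported in $[1,Q_i]$. Let $(\alpha_n)_{n\sim N}$ be a $1$-bounded Siegel--Walfisz sequence, and let $\beta_m\ll\tau(m)^{O(1)}$. Then for every $A>0$,
\[
\sum_{(q,a)=1}\lambda_q\sum_{m\le2M}\sum_{n\sim N}\beta_m\alpha_n\Big(\one_{mn\equiv a\pmod q}-\frac{\one_{(mn,q)=1}}{\varphi(q)}\Big)\ll x\mL^{-A}.
\]
\end{proposition}

\begin{proof}
The conditions \eqref{eq:system} survive when the $Q_i$ decrease. So we may assume that $\lambda^{(i)}$ is supported on integers $\sim Q_i$ coprime to $a$. Let $\kappa:=\lambda^{(2)}*\lambda^{(3)}$ and $F:=N/Q_1\ge x^\delta$. For $q\sim Q_1$ coprime to $a$, define the periodic functions
\[
U_q(m):=\sum_{r,n}\kappa_r\alpha_n\one_{mn\equiv a\pmod{qr}},\qquad
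V_q(m):=\sum_{r,n}\kappa_r\alpha_n\frac{\one_{(mn,qr)=1}}{\varphi(qr)}.
\]
Since $MQ_1=x/F$, Cauchy--Schwarz in $q,m$ reduces the claim to
\[
\mD:=\sum_q\sum_m\psi\Big(\frac mM\Big)|U_q(m)-V_q(m)|^2\ll xF\mL^{-A}\qquad\text{for every }A.
\]
We split
\begin{equation}\label{eq:split}
\mD=M\Big(\int\psi\Big)\sum_q\E|U_q-V_q|^2+\sum_q\fsum_m\psi\Big(\frac mM\Big)\Big(|V_q|^2-2\,\mathrm{Re}\,U_q\overline{V_q}+|U_q|^2\Big)(m).
\end{equation}

\emph{Step 1: the mean.} With $S(\chi):=\sum_n\alpha_n\chi(n)$, we have
\[
U_q-V_q=\sum_r\frac{\kappa_r}{\varphi(qr)}\sum_{\substack{\chi\bmod qr\\\chi\ne\chi_0}}\bar\chi(a)S(\chi)\,\chi.
\]
The mean $\E\,\chi\overline{\chi'}$ vanishes unless $\chi,\chi'$ are induced by the same primitive character, say of conductor $k$. In that case we use $2|S(\chi)S(\chi')|\le|S(\chi)|^2+|S(\chi')|^2$ and
\[
\sum_{r'\ll x,\ k\mid qr'}\frac{\tau(r')}{\varphi(qr')}\ll\frac{\mL^3\tau(k)}{[k,q]}\le\frac{\mL^3\tau(k)}{\max(k,Q_1)}.
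\]
Writing $qr=ke$, we find that
\[
\sum_q\E|U_q-V_q|^2\ll\mL^4\sum_{e\ll x}\frac{\tau(e)^2}e\sum_{1<k\ll x}\frac{\tau(k)^3}{k\max(k,Q_1)}\ \psum_{\chi\bmod k}\Big|\sum_{(n,e)=1}\alpha_n\chi(n)\Big|^2.
\]
By \eqref{eq:ls}, a range $k\sim K$ contributes $\ll K^{o(1)}(N+N^2/(KQ_1))$ to the sum over $k$. We use this for $K>\mL^B$ with $B$ large, and the Siegel--Walfisz property for smaller $K$. The total is $\ll N^2Q_1^{-1}\mL^{-A}$, which contributes $\ll xF\mL^{-A}$ to $\mD$.

\emph{Step 2: the terms containing $V_q$.} The congruence $mn\equiv a\pmod{qr}$ defines at most one class of $m$, as $(a,qr)=1$. By M\"obius inversion, the product of an indicator function in $V_q$ with one in $U_q$ or $V_q$ has $\sum^\flat_m\ll x^{o(1)}$. These terms therefore contribute
\[
\ll x^{o(1)}Q_1\cdot NQ_2Q_3\cdot N/Q_1\ll x.
\]

\emph{Step 3: the term $|U_q|^2$.} Expand the square, with variables $r,n,r',n'$. The terms with $n=n'$ contribute $\ll x^{1+o(1)}$. For the sum itself this follows from the divisor bound for $mn-a\ne0$, and for its expected value from $\sum_{r,r'}[r,r']^{-1}\ll\mL^3$.

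For $n\ne n'$, write $r=\ell s$ with $\ell\sim Q_2$ and $s\sim Q_3$, and put $\omega:=\lambda^{(2)}$. Given $q,s,r',n,n'$, we sum $\psi(m/M)W(u)$ over those $m$ for which
\[
g=\begin{pmatrix}u&v\\c&d\end{pmatrix}:=\begin{pmatrix}(mn-a)/(qs)&(mn'-a)/(qr')\\nr'&n's\end{pmatrix}
\]
is integral. Note that $\det g=a(n-n')/q$. Such $m$ exist only if $q\mid n-n'$, and they fill at most $(s,r')$ classes modulo $qsr'$. Adding $jqsr'$ to $m$ adds $j$ times the bottom row to the top row. So each class has a unique representative $m_0$ with $0\le u<c$, and its contribution is $O(x^{o(1)})$ times
\[
\sum_{\ell\sim Q_2}\omega_\ell\fsum_j\psi\Big(\frac{m_0+jqsr'}M\Big)\one_{\ell\mid u+jc}.
\]
We apply Proposition~\ref{prop:key} with $\eps=\delta$, $J:=M/(Q_1Q_2Q_3^2)$, $L:=Q_2$ and $D:=NQ_3$. Then
\[
\frac FJ=\frac{N^2Q_2Q_3^2}x,\qquad\frac{F^2L^3}{J^2D^2}=\frac{N^2Q_2^5Q_3^2}{x^2},\qquad JLD^2=xF,
\]
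so \eqref{eq:key-ranges} holds. The weights are admissible, because $m_0\ll qsr'\asymp M/J$. The number of classes is at most $\sum_{n\ne n'}\tau(|n-n'|)\sum_{s,r'}(s,r')\ll x^{o(1)}LD^2$. Each matrix arises $x^{o(1)}$ times, since $n\mid c$, $n'\mid d$, and $g,n,n'$ determine the other variables. So these terms contribute $\ll x^{1-\delta/8+o(1)}F$, which is acceptable.
\end{proof}

To pass to primes we follow the outline of \cite{May}, starting with a classical consequence of Weil's bound.

\begin{lemma}[Modular hyperbolas]\label{lem:hyperbola}
For $(b,q)=1$ and any bounded intervals $I_1,I_2$,
\[
\sum_{n_1\in I_1}\sum_{n_2\in I_2}\Big(\one_{n_1n_2\equiv b\pmod q}-\frac{\one_{(n_1n_2,q)=1}}{\varphi(q)}\Big)\ll q^{1/2+o(1)}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of the summand on $(\Z/q\Z)^2$ is the Kloosterman sum $S(h_1,bh_2;q)$ minus its average over the units $b$. It vanishes if $h_1\equiv0$ or $h_2\equiv0$, and it is $\ll\tau(q)(h_1,q)^{1/2}q^{1/2}$ by \cite[Corollary 11.12]{IK}. After Fourier inversion, the frequency $(h_1,h_2)$ with $0<|h_i|\le q/2$ has weight $O(1/|h_1h_2|)$. Summing over $h_1,h_2$ gives the claim.
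\end{proof}

\begin{proposition}[From convolutions to primes]\label{prop:reduction}
Let $0<\delta\le\frac1{100}$. Suppose that for every $N\in[x^\delta,x^{1/3}]$, the sequence $\lambda$ has a factorization as in Proposition~\ref{prop:conv}, with $Q_1,Q_2,Q_3$ obeying \eqref{eq:system}. Then \eqref{eq:primes} holds, the sum being over the support of $\lambda$.
\end{proposition}

\begin{proof}
We have $|\lambda_q|\le\tau_3(q)$. Also $\lambda$ is supported on $q\le x^{5/8}$, because $(NQ_2Q_3)^8=(N^2Q_2Q_3^2)^3\cdot N^2Q_2^5Q_3^2$. Put
\[
\Upsilon(n):=\sum_{(q,a)=1}\lambda_q\Big(\one_{n\equiv a\pmod q}-\frac{\one_{(n,q)=1}}{\varphi(q)}\Big).
\]
Then $\Upsilon(n)\ll\tau_4(|n-a|)+\mL^4$ for $n\ne a$, and $\Upsilon(a)\ll x^{2/3}$. The left side of \eqref{eq:primes} is $\sum_{p\le x}\Upsilon(p)+O(x^{o(1)})$. By partial summation, and since higher prime powers contribute $O(x^{3/4})$, it suffices to show that $\sum_{n\le X}\Lambda(n)\Upsilon(n)\ll x\mL^{-A}$ for all $X\le x$.

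Let $\mu_0$ be the restriction of $\mu$ to $[1,x^{1/3}]$. On $[1,x]$, Heath-Brown's identity \cite{HB} reads
\[
\Lambda=\sum_{j=1}^3(-1)^{j-1}\binom3j\,\mu_0^{*j}*1^{*(j-1)}*\log.
\]
Split each of the at most six variables into intervals $[N,\zeta N)$, where $\zeta:=1+\mL^{-B}$. Replace the condition $n\le X$ by the condition that the left endpoints have product at most $X$. This only adds terms with $X<n<\zeta^6X$. By Cauchy--Schwarz they contribute $\ll x\mL^{O(1)-B/2}$, which is acceptable for large $B$. There remain $\mL^{O(B)}$ boxes.

If some endpoint $N$ of a box lies in $[x^\delta,x^{1/3}]$, we group the other variables into $m$, and Proposition~\ref{prop:conv} saves an arbitrary power of $\mL$. Otherwise, at most two endpoints exceed $x^{1/3}$, and the corresponding variables carry the weight $1$ or $\log$. The other variables take $O(x^{6\delta})$ values in all. Fix them and $q$; we may assume that they are coprime to $q$. Lemma~\ref{lem:hyperbola}, with $I_i=\{1\}$ for a missing variable, and partial summation then bound the box by $x^{6\delta+o(1)}(x^{5/8})^{3/2}\ll x^{1-1/500}$.
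\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}.$(i)$]
Let $\delta:=\eps/2$ and $x^\delta\le N\le x^{1/3}$. The three numbers $x^{-\delta}N$, $x^{1/4}$ and $x^{3/8-\delta}/N$ are at least $1$, obey \eqref{eq:system}, and have product $x^{5/8-\eps}\ge Q$. Decreasing them gives a factorization $Q=Q_1Q_2Q_3$ with $Q_i\ge1$ that obeys \eqref{eq:system}. So Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{Primes with linear sieve weights}\label{sec:sieve}

We use the description of Iwaniec's weights \cite{IwSieve} from \cite[Section 5]{Pas}. Implied constants may depend on the two small parameters $\upsilon,\eta>0$ of the construction.

\begin{definition}[Linear sieve weights]\label{def:sieve}
The upper-bound well-factorable linear sieve weights of level $Q$ are a sum of $O_{\upsilon,\eta}(1)$ pieces. Each piece is $(-1)^r$ times the indicator function of the products $p_1\cdots p_r$ of primes $p_j\in(P_j,D_j]$, where $D_j=P_j^{1+\eta}$. Here $P_1\ge\dots\ge P_r$ belong to $\{Q^{\upsilon(1+\eta)^i}:i\ge0\}$, and
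\[
D_1\cdots D_{j-1}D_j^3\le Q\qquad\text{for odd }j\le r.
\]
\end{definition}

The next lemma condenses the greedy procedure of \cite[Section 5.1]{Pas}. Sorting the large factors by the parity of their index replaces the case analysis there.

\begin{lemma}[Three-part splitting]\label{lem:split}
Let $0\le\nu\le6$, and let $t_1\ge\dots\ge t_r\ge0$ satisfy $t_1+\dots+t_{j-1}+3t_j\le9$ for odd $j$. Then the $t_j$ can be split into three groups whose sums satisfy
\begin{equation}\label{eq:bins}
s_1\le\nu,\qquad s_2\le4,\qquad s_3\le6-\nu,\qquad s_2+s_3\le9-\nu.
\end{equation}
\end{lemma}

\begin{proof}
We place $t_1,t_2,\dots$ in turn, preserving \eqref{eq:bins}. Call step $j$ \emph{early} if $t_j>1$ and the current sums satisfy $s_2<3$ and $s_3<5-\nu$. The early steps form an initial segment.

At an early even step, put $t_j$ in the second group. It fits, because
\[
2(t_2+t_4+\dots+t_j)\le t_1+\dots+t_{j-2}+2t_{j-1}\le9-t_{j-1}<8.
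\]
At an early odd step, we have
\[
s_1+s_3+2t_j=t_1+t_3+\dots+t_{j-2}+2t_j\le\tfrac12\big(t_1+(t_1+\dots+t_{j-1}+3t_j)\big)\le6,
\]
so $t_j$ fits in the first or the third group. An early step changes at most one of $s_2,s_3$, so it preserves the last inequality in \eqref{eq:bins}.

At any other step, put $t_j$ in the first group if it fits. If it does not, then $s_2+s_3+t_j<9-\nu$, since $t_1+\dots+t_{j-1}+2t_j\le9$ for every $j$. If we also had both $s_2+t_j>4$ and $s_3+t_j>6-\nu$, then $s_3<5-\nu$, $s_2<3$ and $t_j>1$, and the step would be early. So $t_j$ fits in the second or the third group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}.$(ii)$]
By the Bombieri--Vinogradov theorem we may assume that $Q\ge x^{1/3}$. Consider one piece in Definition~\ref{def:sieve}, and let $\pi_j$ be the indicator function of the primes in $(P_j,D_j]$. Any two of these intervals are equal or disjoint, and $r\ll1$. So on squarefree integers the piece is a bounded constant multiple of $\pi_1*\dots*\pi_r$. The other moduli in the support have a factor $p^2$ with $p>Q^\upsilon$, and trivially contribute $\ll x\mL^2Q^{-\upsilon}$. It thus suffices to treat $\pi_1*\dots*\pi_r$.

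Let $\delta:=\eps/10$ and $x^\delta\le N\le x^{1/3}$. Define $z,t_j,\nu$ by $z^9=x^{3/5-\eps}$, $z^{t_j}=D_j$ and $z^\nu=x^{-\delta}N$, so that $0\le\nu\le6$. Grouping the $\pi_j$ by Lemma~\ref{lem:split} writes our sequence as a convolution of three bounded sequences, supported up to $Q_i:=z^{s_i}$. From \eqref{eq:bins},
\[
2(\nu+s_3)+s_2\le6+9=15,\qquad2(\nu+s_3)+5s_2\le2\cdot9+3\cdot4=30.
\]
Hence $Q_1\le x^{-\delta}N$, $N^2Q_2Q_3^2\le x^{1-5\eps/3+2\delta}$ and $N^2Q_2^5Q_3^2\le x^{2-10\eps/3+2\delta}$. So \eqref{eq:system} holds, and Proposition~\ref{prop:reduction} applies. (It still holds with $x^{\eps/2}Q_3$ in place of $Q_3$, so one may also include a preliminary sieve of level $x^{\eps/2}$ for the small primes.)
\end{proof}

\section{Smooth numbers with arbitrary weights}\label{sec:smooth}

Let $\eta>0$ be sufficiently small in terms of $\eps$. Following Drappeau \cite{Dra}, we move all characters of small conductor into the main term, and set
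\[
\Upsilon_q(k):=\one_{k\equiv a\pmod q}-\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\cond\chi\le x^\eta}}\bar\chi(a)\chi(k).
\]
In this section, $q$ is always coprime to $a$. There are at most $x^{2\eta}$ characters in the sum, so
\begin{equation}\label{eq:trivial}
\sum_{q\sim Q}|\Upsilon_q(k)|\ll x^{2\eta+o(1)}+Q\one_{k=a}\qquad(k,Q\ll x).
\end{equation}

\begin{proposition}[Triple convolution estimate]\label{prop:triple}
Let $M,L,N,Q\ge1$ satisfy $MLN=x$ and
\begin{equation}\label{eq:triple}
x^\eta\le LN/Q\le x^{3\eta},\qquad QN\le x^{1-\eps},\qquad Q^2L^3\le x^{2-\eps}.
\end{equation}
Then for any $1$-bounded sequences $(\alpha_m),(\beta_\ell),(\gamma_n)$,
\[
\sum_{q\sim Q}\Big|\sum_{m\le2M}\sum_{\ell\sim L}\sum_{n\sim N}\alpha_m\beta_\ell\gamma_n\Upsilon_q(m\ell n)\Big|\ll x^{1-\eta/3}.
\]
\end{proposition}

\begin{proof}
Put $F:=LN/Q$ and $J:=LM/Q=x/(QN)$, so that
\begin{equation}\label{eq:J}
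J\ge x^\eps,\qquad L^3\le x^{-\eps}J^2N^2,\qquad JLN^2=xF.
\end{equation}
Only $O(Lx^{-5\eta})$ values of $\ell$ have a squarefull part above $x^{10\eta}$, and we discard them using \eqref{eq:trivial}. Let $\kappa:=\beta*\gamma$, $S(\chi):=\sum_c\kappa_c\chi(c)$, and
\[
U_q(m):=\sum_c\kappa_c\one_{mc\equiv a\pmod q},\qquad
V_q(m):=\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\\cond\chi\le x^\eta}}\bar\chi(a)S(\chi)\chi(m).
\]
Let $\psi_0\ge0$ be smooth, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. Since $MQ=x/F$, Cauchy--Schwarz reduces the claim to
\[
\sum_q\psi_0\Big(\frac qQ\Big)\sum_m\psi\Big(\frac mM\Big)|U_q(m)-V_q(m)|^2\ll x^{1-\eta+o(1)}F.
\]
We split this as in \eqref{eq:split}. As $F\ge x^\eta$, contributions of size $x^{1+o(1)}$ are acceptable.

\emph{Step 1: the mean.} By orthogonality, $\E|U_q-V_q|^2\le\varphi(q)^{-2}\sum_{\cond\chi>x^\eta}|S(\chi)|^2$. For conductors of size $K$, fix $q/\cond\chi$ in $O(Q/K)$ ways and apply \eqref{eq:ls}. The contribution is
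\[
\ll x^{o(1)}\max_{x^\eta\ll K\ll Q}\frac M{QK}(K^2+LN)LN\ll x^{1+o(1)}(1+x^{-\eta}F).
\]

\emph{Step 2: the term $|V_q|^2$.} We have $S(\chi)/\varphi(q)\ll x^{O(\eta)}$. Each product $\chi\overline{\chi'}$ is $\one_{(m,q)=1}$ times a bounded function of period at most $x^{2\eta}$. By M\"obius inversion, the contribution is $\ll Qx^{O(\eta)}\ll x$.

\emph{Step 3: the term $U_q\overline{V_q}$.} Fix the primitive character $\chi^*$ inducing $\chi$, in at most $x^{2\eta}$ ways. If $m\ell n\equiv a\pmod q$, then $(n,q)=1$ and $\chi(a)\bar\chi(m)=\chi^*(\ell)\chi^*(n)$. Put $\omega_\ell:=\beta_\ell\chi^*(\ell)$. For each coprime pair $q,n$, take the integer matrix $\mat uvqn$ of determinant $a$ with $0\le u<q$. The congruence says that $\ell m=u+jq$ for some $j$. So the pair contributes $O(x^{O(\eta)})$ times
\[
\sum_{\ell\sim L}\omega_\ell\fsum_j\psi\Big(\frac{u+jq}{\ell M}\Big)\one_{\ell\mid u+jq}.
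\]
The weight is an admissible function of $(j/J,\ell/L)$, and $q\ll LN$. By \eqref{eq:J}, Proposition~\ref{prop:key} applies with parameters $(1,J,L,N)$. It bounds the total by $x^{1-\eps/8+O(\eta)}\ll x$.

\emph{Step 4: the term $|U_q|^2$.} We open one copy of $\kappa$, which leaves the conditions $m\ell n\equiv mc\equiv a\pmod q$. The terms with $\ell n=c$ contribute $\ll x^{1+o(1)}$ by the divisor bound. In the others, the conditions become
\[
\ell n-c=fq,\quad0<|f|\ll F,\qquad mc\equiv a\pmod q.
\]
We sum over $f$ in place of $q$. Write $\ell=e\ell_1$, where $\ell_1$ is the largest divisor of $\ell$ coprime to $f$; then $e\le|f|x^{10\eta}$. At a cost of $x^{O(\eta)}$, fix $f$, $e$ and the class of $\ell_1$ modulo $af$. Let $\omega_{\ell_1}$ equal $\beta_{e\ell_1}$ on this class and $0$ elsewhere, and fix an integer $b$ with $b\ell_1\equiv1\pmod f$.

Whether $q=(e\ell_1n-c)/f$ is an integer coprime to $a$ now depends only on the pair $c,n$, and we keep the pairs for which it is. Then $h:=(en-cb)/f$ is an integer. The substitution $mc=a+qk$ matches the solutions $m$ with the integers $k$ such that $qk\equiv-a\pmod c$. Since
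\[
q-h\ell_1=c\,(b\ell_1-1)/f\equiv0\pmod c,
\]
this says that $\ell_1k=u+jc$, where $0\le u<c$ and $hu\equiv-a\pmod c$. There are at most $|a|$ such $u$, and they do not depend on $\ell_1$. For each of them, $enu\equiv fhu\equiv-af\pmod c$. So there is an integer matrix $g=\mat uvc{en}$ of determinant $-af$.

In this way we obtain $O(LN^2)$ distinct matrices. Each contributes $O(x^{o(1)})$ times
\[
\sum_{\ell_1\sim L/e}\omega_{\ell_1}\fsum_j\Phi_g\Big(\frac j{J/e},\frac{\ell_1}{L/e}\Big)\one_{\ell_1\mid u+jc},
\]
where $\Phi_g$ expresses the weight $\psi_0(q/Q)\psi(m/M)$ in the new variables:
\[
\Phi_g(s,t):=\psi_0(w)\,\psi\bigg(\frac a{cM}+\frac wt\Big(s+\frac{eu}{cJ}\Big)\bigg),\qquad w:=\frac{tLn-c}{fQ}.
\]
As $\partial_tw\ll F$, the function $\Phi_g/F$ is admissible. By \eqref{eq:J}, Proposition~\ref{prop:key} applies with parameters $(F,J/e,L/e,eN)$ and with $\eps/2$ in place of $\eps$. The total is $\ll x^{1-\eps/16+O(\eta)}\ll x$.
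\end{proof}

The characters of small conductor are covered by a result of Harper \cite{Har}, in the form given in \cite[Lemme 5]{Dra}.

\begin{lemma}[Small conductors]\label{lem:harper}
There are absolute constants $\eta_0,\delta_0,C_0>0$ such that for $\mL^{C_0}\le y\le x$, $Q\le x$ and $A>0$,
\[
\sum_{q\le Q}\frac1{\varphi(q)}\sum_{\substack{\chi\bmod q\\1<\cond\chi\le x^{\eta_0}}}\Big|\sum_{k\in S(x,y)}\chi(k)\Big|\ll_A\Psi(x,y)\big(\mL^{-A}+y^{-\delta_0}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Take $\eta\le\eta_0$ and $C:=\max(C_0,A/\delta_0,5/\eta)$. We have $\Psi(x,y)\ge\Psi(x,\mL^C)=x^{1-1/C+o(1)}$ by \cite[Section 7.1]{MV}. In view of Lemma~\ref{lem:harper}, it is enough to prove that
\[
\sum_{q\sim Q}\Big|\sum_{k\in S(x,y)}\Upsilon_q(k)\Big|\ll x^{1-\eta/4}\qquad\text{for }1\le Q\le x^{5/8-\eps}.
\]
We factor $k$ in the usual way, as in \cite{FT,Dra}. Let $L_0:=Q^{2/5}$ and $N_0:=Q^{3/5}x^\eta$, and list the prime factors of $k$ in nonincreasing order. Let $\ell$ be the shortest initial product exceeding $L_0$, let $n$ be the shortest product of the subsequent primes exceeding $N_0$, and let $m:=k/(\ell n)$. Since $y\le x^\eta$, this can fail only for $k\le Qx^{2\eta}$, and such $k$ are acceptable by \eqref{eq:trivial}.

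Write $P^+$ and $P^-$ for the largest and least prime factors, with $P^+(1)=1$. The resulting triples are exactly those that satisfy the one-variable conditions
\[
P^+(\ell)\le y,\qquad\ell/P^-(\ell)\le L_0<\ell,\qquad n/P^-(n)\le N_0<n,
\]
together with
\[
P^+(n)\le P^-(\ell),\qquad P^+(m)\le P^-(n),\qquad m\ell n\le\lfloor x\rfloor.
\]
Split into ranges $\ell\sim L$ and $n\sim N$, with $L_0\le L\le x^\eta L_0$ and $N_0\le N\le x^\eta N_0$. Then $m\le M:=x/(LN)$.

To separate the variables in the last three inequalities, apply Fourier inversion to the trapezoid function equal to $1$ on $[-2\mL,0]$ and supported within $x^{-3}$ of this interval. This gives a function $h$ with $\int|h|\ll\mL$ such that $\one_{k_1\le k_2}=\int h(t)(k_1/k_2)^{it}\,dt$ for all positive integers $k_1,k_2\le x^2$. At a total cost of $O(\mL^5)$, we are left with sums as in Proposition~\ref{prop:triple}. The conditions \eqref{eq:triple} hold, because
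\[
L_0N_0=Qx^\eta,\qquad QN\le Q^{8/5}x^{2\eta}\le x^{1-\eps},\qquad Q^2L^3\le Q^{16/5}x^{3\eta}\le x^{2-\eps}.\qedhere
\]
\end{proof}

\end{document}
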